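\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Vorticity decay and the Liouville property for 2D MHD]
{Vorticity decay and the Liouville property for the stationary MHD equations in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the stationary incompressible MHD equations in the plane with finite Dirichlet integral. If the electric field vanishes and the vorticity decays slightly faster than $|x|^{-1}$, we show that the solution is constant. As a consequence, every solution with $|\nabla u|+|\nabla b|=O(|x|^{-1-\delta})$ for some $\delta>0$ is constant. With no further hypothesis on the magnetic field, we also obtain the Liouville property when $u\in L^p$ with $p<16/3$ and when $u\in BMO^{-1}$; the latter answers a question of De Nitti, Hounkpe and Schulz. For solutions vanishing at infinity it suffices that $\nabla u,\nabla b\in L^s$ with $s\le(3+\sqrt{17})/4$. None of these results requires smallness.
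\end{abstract}

\maketitle

\section{Introduction}

We consider the stationary incompressible magnetohydrodynamics (MHD) system in $\R^2$,
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
-\mu\Delta u+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b,\\
-\nu\Delta b+u\cdot\nabla b=b\cdot\nabla u,\\
\dv u=\dv b=0,
\end{array}\right.
\end{equation}
for a velocity $u$, a magnetic field $b$ and a total pressure $\pi$. The viscosity $\mu$ and the resistivity $\nu$ are arbitrary positive constants. The Liouville problem asks whether $u$ and $b$ must be constant when the Dirichlet integral
\[
D(u,b)=\int_{\R^2}|\nabla u|^2+|\nabla b|^2\,dx
\]
is finite.

For the Navier--Stokes equations, that is for $b=0$, the answer is yes by a theorem of Gilbarg and Weinberger \cite{GW}. Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} reached the same conclusion for bounded solutions; see \cite{BFZ} for further criteria. These proofs rely on the absence of a source term in the vorticity equation. In \eqref{MHD} the Lorentz force provides such a source, and the problem is open.

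Wang and Wang \cite{WW} proved that a solution is constant if $D(u,b)<\infty$ and $\|b\|_{L^1}D(u,b)^{1/2}$ is small, and also if $u,b\in L^p$ with $2<p\le6$. For $p>6$ in \cite{WW}, and for growing velocities in \cite{W}, the norm $\|b\|_{L^1}$ is again required to be small. De Nitti, Hounkpe and Schulz \cite{DHS} then exploited the drift--diffusion equation satisfied by the stream function of $b$. For $\mu=\nu=1$ and $D(u,b)<\infty$, they obtained the Liouville property under each of the following conditions:
\begin{itemize}
\item[(a)] $b\in L^2$;
\item[(b)] $u\in L^p$ and $b\in L^q$, where either $2<p,q<\infty$ and $\frac1p+\frac2{\max(p,q)}\ge\frac12$, or $1\le p<2$ and $\frac1p+\frac1q=1$;
\item[(c)] $u\in BMO^{-1}$, and either $b\in BMO^{-1}$ or $b\in L^q$ with $2<q\le\infty$.
\end{itemize}
They asked whether $u\in BMO^{-1}$ alone is enough. For fields that vanish at infinity and satisfy $|\nabla u|+|\nabla b|=O(|x|^{-\beta})$, the results above apply when $\beta>4/3$, whereas the Dirichlet integral is finite as soon as $\beta>1$. Our first aim is to close this gap.

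\begin{defn}
A \emph{weak solution} of \eqref{MHD} is a pair of divergence-free fields $u,b\in L^2_{\rm loc}(\R^2)$ which satisfies the first two equations, written in divergence form, against all smooth compactly supported divergence-free test fields.
\end{defn}

Weak solutions with $D(u,b)<\infty$ are smooth; see \cite[Chapter IX]{Galdi} and \cite{WW}. We denote the vorticity and the current by
\[
w=\partial_2u_1-\partial_1u_2,\qquad h=\partial_2b_1-\partial_1b_2,
\]
and write $u\times b=u_1b_2-u_2b_1$. By Ohm's law (Lemma \ref{ohm}), the electric field $E=\nu h+u\times b$ is a constant, and
\begin{equation}\label{E}
E=\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}u\times b\,dx .
\end{equation}
It vanishes if $u$ or $b$ lies in $L^p$ for some $p<\infty$. It also vanishes if $u$ and $b$ have parallel limits at infinity, one or both of which may be zero.

Our main theorem concerns the decay of the vorticity.

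\begin{thm}\label{thm1}
Let $(u,b)$ be a weak solution of \eqref{MHD} with $D(u,b)<\infty$ and $E=0$. Suppose that
\[
|w(x)|\le\Omega(|x|)\qquad\text{for }|x|\ge1,
\]
where $\Omega:[1,\infty)\to[0,\infty)$ is nonincreasing. Then $u$ and $b$ are constant in each of the following cases:
\begin{enumerate}
\item $\int_1^\infty\Omega(r)\,dr<\infty$;
\item $\sup_{R\ge2}\int_R^{R^2}\Omega(r)\,dr<\infty$, and $u(x)\to0$ as $|x|\to\infty$;
\item $\sup_{R\ge2}\int_R^{R^2}\Omega(r)^2\,r\,dr<\infty$, and $u/(1+|x|)\in L^2(\R^2)$.
\end{enumerate}
\end{thm}

\begin{rem}
The majorant $\Omega(r)=Cr^{-1}(\log(1+r))^{-\gamma}$ is admissible in (1) for $\gamma>1$, in (2) for $\gamma=1$, and in (3) for $\gamma=1/2$. It is square integrable on the plane exactly when $\gamma>1/2$. Thus case (3) reaches the scale of the Dirichlet integral itself. For example, let $D(u,b)<\infty$ and $u\in L^p$ for some finite $p$. Then the solution is constant as soon as the radial majorant $\sup_{|y|\ge|x|}|w(y)|$ belongs to $L^2(\R^2)$.
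\end{rem}

If both gradients decay at a power rate, the condition on $E$ can be dropped.

\begin{cor}\label{cor1}
Let $(u,b)$ be a weak solution of \eqref{MHD} such that
\begin{equation}\label{decay}
|\nabla u(x)|+|\nabla b(x)|\le C(1+|x|)^{-1-\delta}
\end{equation}
for some $C,\delta>0$. Then $u$ and $b$ are constant.
\end{cor}

No limit at infinity is prescribed here, and \eqref{decay} covers every power rate that makes $D(u,b)$ finite. For comparison, the three-dimensional Navier--Stokes criterion of Kozono, Terasawa and Wakasugi \cite{KTW} asks for vorticity $o(|x|^{-5/3})$, while the Dirichlet threshold in that dimension is $|x|^{-3/2}$.

The second theorem replaces pointwise decay by integrability.

\begin{thm}\label{thm2}
Let $(u,b)$ be a weak solution of \eqref{MHD} with $D(u,b)<\infty$. Then $u=0$ and $b$ is constant in each of the following cases:
\begin{enumerate}
\item $u\in L^p(\R^2)$ for some $1\le p<16/3$, or $u\in BMO^{-1}(\R^2)$;
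\item $u\in L^p(\R^2)$ and $b\in L^q(\R^2)$, where $p\ge1$, $6\le q<\infty$ and $\frac8p+\frac1q\ge\frac32$;
\item $u,b\to0$ at infinity, and $\nabla u,\nabla b\in L^s(\R^2)$ for some
\[
1\le s\le s_*=\frac{3+\sqrt{17}}4=1.78\ldots
\]
\end{enumerate}
\end{thm}

\begin{rem}
In case (1) nothing is assumed about $b$ beyond $\nabla b\in L^2$, and this answers the question from \cite{DHS} recalled above. Since a function in $L^q$ with gradient in $L^2$ belongs to every $L^r$ with $q\le r<\infty$, cases (1) and (2) together contain (b) and (c). In the setting of case (3), the results of \cite{WW,DHS} and Sobolev's inequality give the range $s\le3/2$. The magnetic criterion (a) is complementary to ours and is not contained in them.
\end{rem}

\begin{rem}
We do not settle the Liouville problem under the sole assumption $D(u,b)<\infty$. That would require, in particular, reaching $s=2$ in Theorem \ref{thm2}(3). We also leave open the case $b\in BMO^{-1}$, which was raised in \cite{DHS} as well.
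\end{rem}

The proofs rest on one estimate, Lemma \ref{key}. We test the vorticity equation with the stream function of $u$, cut off along streamlines and along magnetic field lines as well as on a large circle. The first two cut-offs cost almost nothing in the transport terms. They also confine the remaining errors to a layer in which the integral of $|u|^2+|b|^2$ is much smaller than in the whole disc.

The equation for the magnetic stream function is taken from \cite{DHS}. The use of streamlines in planar exterior flows is classical; see Amick \cite{Amick}. A truncated stream function is used as a test function in the vorticity equation by Sun and Zhang \cite{SZ}, for Navier--Stokes flows in a half-plane. What we add is the simultaneous truncation of both stream functions, combined with the layer estimate of Lemma \ref{layer}.

\section{Preliminaries}

Let $B_R$ be the disc of radius $R$ centred at the origin. We fix $g\in C_0^\infty((-2,2))$ with $0\le g\le1$ and $g=1$ on $[-1,1]$, and put $\eta_R(x)=g(|x|/R)$. Constants $C$ may depend on $\mu$, $\nu$, the exponents and the solution, but never on the cut-off parameters $R$, $K$, $L$.

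\begin{lem}\label{growth}
If $\nabla f\in L^2(\R^2)$ and $1\le m<\infty$, then
\[
\|f\|_{L^m(B_R)}\le CR^{2/m}\log R\qquad\text{for }R\ge2,
\]
with $C$ depending on $f$ and $m$.
\end{lem}

\begin{proof}
Let $f_R$ be the mean of $f$ over $B_R$. The Poincar\'e--Sobolev inequality gives $\|f-f_R\|_{L^m(B_R)}\le CR^{2/m}\|\nabla f\|_{L^2}$. In particular $|f_R-f_{R/2}|\le C\|\nabla f\|_{L^2}$, and summing over dyadic radii yields $|f_R|\le C\log R$.
\end{proof}

Let $(u,b)$ be a weak solution with $D(u,b)<\infty$. With $\nabla^\perp=(\partial_2,-\partial_1)$, we write
\[
u=\nabla^\perp\phi,\qquad b=\nabla^\perp\psi,\qquad\phi(0)=\psi(0)=0 .
\]
Then $w=\Delta\phi$ and $h=\Delta\psi$, and the curl of the momentum equation reads
\begin{equation}\label{vort}
-\mu\Delta w+u\cdot\nabla w=b\cdot\nabla h .
\end{equation}
Morrey's inequality and Lemma \ref{growth} with $m=4$ give
\begin{equation}\label{sup}
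\sup_{B_R}\,(|\phi|+|\psi|)\le CR\log R\qquad\text{for }R\ge2 .
\end{equation}

The next observation is due to \cite[Section 3]{DHS}.

\begin{lem}\label{ohm}
The function $E=\nu h+u\times b$ is constant and satisfies \eqref{E}. It vanishes if $u$ or $b$ belongs to $L^p(\R^2)$ for some $1\le p<\infty$. When $E=0$,
\begin{equation}\label{transport}
u\cdot\nabla\phi=b\cdot\nabla\psi=0,\qquad u\cdot\nabla\psi=-b\cdot\nabla\phi=\nu h .
\end{equation}
\end{lem}

\begin{proof}
We have $u\times b=-u\cdot\nabla\psi=b\cdot\nabla\phi$ and
\[
\nabla^\perp E=\nu\Delta b-u\cdot\nabla b+b\cdot\nabla u .
\]
Testing the induction equation with fields $\nabla^\perp\zeta$ shows that $E$ is harmonic. By Lemma \ref{growth}, the mean of $|E|$ over $B_R$ is $O(\log^2R)$, so $E$ is constant. Since $h\in L^2$, averaging gives \eqref{E}.

If one of the two fields is in $L^p$, we may take $p\ge2$ by the Gagliardo--Nirenberg inequality. The mean of $|u||b|$ over $B_R$ is then $O(R^{-2/p}\log R)$, whence $E=0$. Finally, \eqref{transport} follows from the formulas for $u\times b$.
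\end{proof}

The last lemma bounds a field between two level sets of its stream function. It does not use the equations, and it needs no information on the shape of the level sets.

\begin{lem}\label{layer}
Let $f\in C^\infty(\R^2)$, $v=\nabla^\perp f$, $m\ge2$ and $K>0$. For every nonnegative $\eta\in C_0^\infty(\R^2)$,
\begin{equation}\label{layer1}
\int_{\{|f|\le2K\}}\eta|v|^m\,dx\le C(m)K\int_{\R^2}\eta|v|^{m-2}|\nabla v|+|\nabla\eta||v|^{m-1}\,dx .
\end{equation}
In particular,
\begin{equation}\label{layer2}
\int_{B_{2R}\cap\{|f|\le2K\}}|v|^m\,dx\le C(m)K\int_{B_{4R}}|v|^{m-2}|\nabla v|+R^{-1}|v|^{m-1}\,dx .
\end{equation}
\end{lem}

\begin{proof}
Put $T=\max\{-2K,\min\{f,2K\}\}$. Almost everywhere, $\nabla T$ equals $\nabla f$ on $\{|f|\le2K\}$ and vanishes elsewhere. The left side of \eqref{layer1} is therefore
\[
\int\nabla T\cdot\eta|\nabla f|^{m-2}\nabla f\,dx=-\int T\,\dv\big(\eta|\nabla f|^{m-2}\nabla f\big)\,dx .
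\]
Since $|T|\le2K$, this gives \eqref{layer1}. The choice $\eta=\eta_{2R}$ gives \eqref{layer2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We begin with the energy estimate that underlies both theorems.

\begin{lem}\label{key}
Let $(u,b)$ be a weak solution with $D(u,b)<\infty$ and $E=0$. Let $K=K(R)$ and $L=L(R)$ satisfy $K\le L\le R$, with $K\to\infty$ as $R\to\infty$. Define
\[
\Sigma=\big\{x:\ K^{1/2}\le|x|\le2R,\ \ |\phi(x)|\le2K,\ \ |\psi(x)|\le2L\big\}
\]
and
\[
I_1=\frac1K\int_\Sigma|w||u|^2dx,\qquad
I_2=\frac K{L^2}\int_\Sigma|w||b|^2dx,\qquad
I_3=\frac KR\int_\Sigma|w||u|+|h||b|\,dx .
\]
Then
\begin{equation}\label{main}
\int_{\R^2}\mu w^2+\nu h^2\,dx\le C\liminf_{R\to\infty}\,(I_1+I_2+I_3).
\end{equation}
In particular, $u$ and $b$ are constant if the right side is zero.
\end{lem}

\begin{proof}
Set
\[
F(t)=t\,g(t/K),\qquad\chi=\eta_R\,g(\psi/L),\qquad\zeta=F(\phi)\chi\in C_0^\infty(\R^2).
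\]
Multiplying \eqref{vort} by $\zeta$ and integrating by parts, we get
\[
\int\mu w\Delta\zeta+w\,u\cdot\nabla\zeta-h\,b\cdot\nabla\zeta\,dx=0 .
\]
By \eqref{transport}, with $F$ and its derivatives evaluated at $\phi$,
\begin{align*}
\Delta\zeta&=\chi F'w+\chi F''|u|^2+2F'\nabla\phi\cdot\nabla\chi+F\Delta\chi,\\
u\cdot\nabla\zeta&=F\,u\cdot\nabla\chi,\\
b\cdot\nabla\zeta&=-\nu\chi F'h+F\,b\cdot\nabla\chi .
\end{align*}
Hence
\begin{equation}\label{identity}
\begin{split}
\int\chi F'(\mu w^2+\nu h^2)\,dx
={}&-\mu\int w\big(\chi F''|u|^2+2F'\nabla\phi\cdot\nabla\chi+F\Delta\chi\big)\,dx\\
&-\int F\,(w\,u-h\,b)\cdot\nabla\chi\,dx .
\end{split}
\end{equation}
The weight $\chi F'(\phi)$ is uniformly bounded and tends to $1$ pointwise. By dominated convergence, the left side of \eqref{identity} tends to the left side of \eqref{main}.

For large $R$, \eqref{sup} shows that $|\phi|+|\psi|<K$ in $B_{K^{1/2}}$. In that disc $\chi=1$ and $F''(\phi)=0$. The integrands on the right of \eqref{identity} are therefore supported in $\Sigma$.

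We have $|F|\le2K$, $|F'|\le C$ and $|F''|\le C/K$. Using \eqref{transport} again, we also have
\begin{align*}
|\nabla\chi|&\le C\Big(\frac1R+\frac{|b|}L\Big),&
|\Delta\chi|&\le C\Big(\frac1{R^2}+\frac{|b|^2}{L^2}+\frac{|h|}L\Big),\\
|u\cdot\nabla\chi|&\le C\Big(\frac{|u|}R+\frac{|h|}L\Big),&
|b\cdot\nabla\chi|&\le C\,\frac{|b|}R .
\end{align*}
Together with $2|u||\nabla\chi|\le K^{-1}|u|^2+K|\nabla\chi|^2$, these inequalities bound the right side of \eqref{identity} by
\[
C(I_1+I_2+I_3)+\frac{CK}{R^2}\int_\Sigma|w|\,dx+\frac{CK}L\int_\Sigma|w||h|\,dx .
\]
Since $K\le L\le R$, the last two terms are at most $C\|w\|_{L^2(\Sigma)}$. This tends to zero because $\Sigma\subset\{|x|\ge K^{1/2}\}$, and \eqref{main} follows.

If $w=h=0$, then $\nabla u$ and $\nabla b$ are harmonic and square integrable, so they vanish.
\end{proof}

A suitable choice of $L$ removes $I_2$ and $I_3$ without any additional hypothesis.

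\begin{cor}\label{velocity}
Let $D(u,b)<\infty$ and $E=0$. Take $K=R^\theta$ with $0<\theta<1/4$, and $L=R^{1/2}$. If $\liminf_{R\to\infty}I_1=0$, then $u$ and $b$ are constant.
\end{cor}

\begin{proof}
Apply \eqref{layer2} to $\phi$ with height $K$ and to $\psi$ with height $L$. By the Cauchy--Schwarz inequality and Lemma \ref{growth},
\[
\int_\Sigma|u|^2+|b|^2\,dx\le CLR\log R,\qquad\int_\Sigma|b|^4\,dx\le CLR\log^3R .
\]
Since $w,h\in L^2$, it follows that
\[
I_2+I_3\le CK\Big(\frac1{L^2}+\frac1R\Big)(LR\log^3R)^{1/2}\le CR^{\theta-\frac14}\log^{3/2}R\longrightarrow0 .
\]
Now apply Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use Corollary \ref{velocity} with $\theta=1/5$. For integers $k\ge1$ let
\[
A_k=\{2^k\le|x|<2^{k+1}\},\qquad A_k^*=\{2^{k-1}\le|x|<2^{k+2}\},
\]
and put
\[
\omega_k=2^k\Omega(2^k),\qquad d_k=\|\nabla u\|_{L^2(A_k^*)},\qquad U_k=2^{-k}\|u\|_{L^2(A_k^*)} .
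\]
Note that $\sum d_k^2<\infty$. Apply \eqref{layer1} with $m=2$ and a cut-off that equals $1$ on $A_k$ and is supported in $A_k^*$. This gives
\[
\int_{A_k\cap\{|\phi|\le2K\}}|u|^2\,dx\le CK\int_{A_k^*}|\nabla u|+2^{-k}|u|\,dx\le CK\,2^k(d_k+U_k).
\]
The factor $K$ cancels the one in the definition of $I_1$. Since $|w|\le2^{-k}\omega_k$ on $A_k$, we obtain
\begin{equation}\label{sum}
I_1\le C\sum_{k\in J_R}\omega_k(d_k+U_k),\qquad J_R=\big\{k:\ \tfrac12R^{1/10}\le2^k\le2R\big\}.
\end{equation}
Put $\rho=\frac14R^{1/10}$. As $\Omega$ is nonincreasing, for large $R$ we have
\begin{equation}\label{blocks}
\sum_{k\in J_R}\omega_k\le C\int_\rho^{\rho^{16}}\Omega(r)\,dr,\qquad
\sum_{k\in J_R}\omega_k^2\le C\int_\rho^{\rho^{16}}\Omega(r)^2\,r\,dr .
\end{equation}
The interval $[\rho,\rho^{16}]$ is the union of four intervals of the form $[r,r^2]$.

\smallskip
\emph{Case (1).} We first check that $u$ is bounded. Extend $\Omega$ to $[0,1)$ by a large constant, so that it remains nonincreasing and majorizes $|w|$ everywhere. The Biot--Savart field $v=\frac1{2\pi}(\nabla^\perp\log|\cdot|)*w$ satisfies, by the Hardy--Littlewood rearrangement inequality,
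\[
|v(x)|\le\frac1{2\pi}\int_{\R^2}\frac{\Omega(|y|)}{|x-y|}\,dy\le\int_0^\infty\Omega(r)\,dr .
\]
The difference $u-v$ is harmonic, and by Lemma \ref{growth} the mean of $|u-v|$ over $B_R$ is $O(\log R)$. So $u-v$ is constant and $u$ is bounded. Consequently $d_k+U_k$ is bounded, and \eqref{sum} and \eqref{blocks} give $I_1\le C\int_\rho^\infty\Omega\,dr\to0$.

\smallskip
\emph{Case (2).} The first sum in \eqref{blocks} is bounded, and $d_k+U_k\to0$. Hence $I_1\to0$.

\smallskip
\emph{Case (3).} The second sum in \eqref{blocks} is bounded, and $\sum(d_k^2+U_k^2)<\infty$. The Cauchy--Schwarz inequality in \eqref{sum} gives $I_1\to0$.

\smallskip
In all three cases Corollary \ref{velocity} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume $\delta\le1/4$, and we write $\langle x\rangle=1+|x|$. By \eqref{decay}, $D(u,b)<\infty$. Integrating \eqref{decay} along rays and circles, we find constant vectors $u_\infty$, $b_\infty$ with
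\[
|u-u_\infty|+|b-b_\infty|\le C\langle x\rangle^{-\delta}.
\]
By \eqref{E}, $E=u_\infty\times b_\infty$. If $E=0$, Theorem \ref{thm1}(1) gives the result.

Suppose $E\ne0$. Then both vectors $a^\pm=u_\infty\pm b_\infty$ are nonzero. The Els\"asser perturbations $y^\pm=u\pm b-a^\pm$ satisfy
\begin{equation}\label{els}
a^\mp\cdot\nabla y^\pm=\Delta(\mu u\pm\nu b)-f^\pm-\nabla\pi,\qquad f^\pm=y^\mp\cdot\nabla y^\pm\in L^2 .
\end{equation}
Here $\nabla\pi=-\nabla\Delta^{-1}\dv f^+$, since the difference of the two sides is harmonic and belongs to $H^{-1}(\R^2)$.

We improve the decay of $y^\pm$ step by step. Assume that $|y^\pm|\le C\langle x\rangle^{-\alpha}$ for some $0<\alpha\le1/2$. Then $|f^\pm|\le C\langle x\rangle^{-\beta}$ with $\beta=1+\alpha+\delta<2$. Let $\varrho_\ell$ be a standard mollifier supported in $B_\ell$, where $\ell\ge1$. The kernel of $\varrho_\ell*\nabla\Delta^{-1}\dv$ is bounded by $C(\ell+|x|)^{-2}$. Therefore, uniformly in $\ell$,
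\[
|\varrho_\ell*\nabla\pi(z)|\le C\int_{\R^2}\langle z-z'\rangle^{-2}\langle z'\rangle^{-\beta}\,dz'\le C\langle z\rangle^{-\beta}\log(2+|z|).
\]

Fix $x$ with $|x|\ge4$ and take $\ell=|x|^{1/2}$. Choose a unit vector $e$ parallel to $a^\mp$ with $e\cdot x\ge0$. On the ray $z=x+te$, $t\ge0$, we have $|z|\ge|x|\ge2\ell$ and $|z|\ge(|x|+t)/2$. There, by \eqref{decay},
\[
|\varrho_\ell*\Delta(\mu u\pm\nu b)(z)|\le C\ell^{-1}|z|^{-1-\delta},\qquad|\varrho_\ell*f^\pm(z)|\le C|z|^{-\beta}.
\]
Mollifying \eqref{els} and integrating along the ray, we obtain
\[
|\varrho_\ell*y^\pm(x)|\le C\ell^{-1}|x|^{-\delta}+C|x|^{-\alpha-\delta}\log|x| .
\]
Moreover $|y^\pm(x)-\varrho_\ell*y^\pm(x)|\le C\ell|x|^{-1-\delta}$. Since $\alpha\le1/2$, these two bounds give $|y^\pm|\le C\langle x\rangle^{-\alpha-\delta/2}$.

Starting from $\alpha=\delta$, finitely many steps lead to $|y^\pm|\le C\langle x\rangle^{-\alpha}$ with $1/2<\alpha<1$. Then $y^\pm\in L^4$, and after adding a constant to the pressure,
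\[
\pi=-\Delta^{-1}\partial_i\partial_j(y_i^+y_j^-)\in L^2 .
\]
Multiply the first two equations of \eqref{MHD} by $\eta_R(u-u_\infty)$ and $\eta_R(b-b_\infty)$ respectively, add them, and integrate. With $y=(y^+,y^-)$, and since $u$ and $b$ are bounded,
\[
\int\eta_R\big(\mu|\nabla u|^2+\nu|\nabla b|^2\big)\,dx
\le\frac CR\int_{B_{2R}}|y|\big(|y|+|\nabla y|+|\pi|\big)\,dx
\le C\big(R^{1-2\alpha}+R^{-\alpha}\big).
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We treat the three cases in turn, with a different choice of $K$ and $L$ in each. In every case $u$ lies in some $L^p$ with $p<\infty$. Hence $E=0$ by Lemma \ref{ohm}, and $u=0$ once $u$ is known to be constant. By the Gagliardo--Nirenberg inequality, such an exponent $p$ can be increased to any larger finite value.

\subsection{Case $u\in L^p$ or $u\in BMO^{-1}$}

Let $u\in L^p$ with $p<16/3$. We may assume $p\ge4$. Since $1-4/p<1/4$, we can choose $\theta$ with $1-4/p<\theta<1/4$. For $K=R^\theta$, H\"older's inequality gives
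\[
I_1\le R^{-\theta}\|w\|_{L^2}\|u\|_{L^4(B_{2R})}^2\le CR^{1-\frac4p-\theta}\longrightarrow0,
\]
and Corollary \ref{velocity} applies.

Now let $u\in BMO^{-1}$, that is, $u=\dv G$ for a matrix field $G\in BMO$. It suffices to show that $u\in L^4$. This is a known interpolation property (compare \cite{MR}), and we recall its proof by Hedberg's method \cite{Hedberg}. Let $M$ be the Hardy--Littlewood maximal operator and $\varrho_\ell$ a standard mollifier. For every $\ell>0$,
\[
|u(x)|\le|u(x)-\varrho_\ell*u(x)|+|\varrho_\ell*u(x)|\le C\ell\,M(|\nabla u|)(x)+C\ell^{-1}\|G\|_{BMO}.
\]
Optimizing in $\ell$ gives $|u|^2\le C\|G\|_{BMO}\,M(|\nabla u|)$, and the right side is in $L^2$. \qed

\subsection{Case $u\in L^p$, $b\in L^q$}

After increasing $p$, we may assume $\frac8p+\frac1q=\frac32$, so that $16/3<p\le6$. Take
\[
K=R^{1-\frac4p}=R^{\frac14+\frac1{2q}},\qquad L=R^{\frac12-\frac1q}.
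\]
Then $K\le L$, because $q\ge6$. By \eqref{layer2} and H\"older's inequality,
\[
\int_\Sigma|u|^2+|b|^2\,dx\le CLR
\]
and
\[
\int_\Sigma|b|^4\,dx\le CL\big(\|b\|_{L^4(B_{4R})}^2+R^{-1}\|b\|_{L^3(B_{4R})}^3\big)\le CLR^{1-\frac4q}.
\]
Also $\|u\|_{L^4(B_{2R})}^2\le CR^{1-4/p}$. Writing $\varepsilon_R=\|w\|_{L^2(\Sigma)}+\|h\|_{L^2(\Sigma)}$, we find
\[
I_1\le C\varepsilon_RK^{-1}R^{1-\frac4p},\qquad
I_2\le C\varepsilon_RKL^{-\frac32}R^{\frac12-\frac2q},\qquad
I_3\le C\varepsilon_RKL^{\frac12}R^{-\frac12}.
\]
With our choice of $K$ and $L$, each right side equals $C\varepsilon_R$. Since $\varepsilon_R\to0$, Lemma \ref{key} gives the conclusion. \qed

\subsection{Case $\nabla u,\nabla b\in L^s$}

By interpolation with $L^2$ we may assume $s=s_*$. Put
\[
t=1-\frac1s=\frac{5-\sqrt{17}}2,\qquad a=\frac2s-1=1-2t,
\]
and note that $t^2-5t+2=0$. As $u$ and $b$ vanish at infinity, Sobolev's inequality gives $u,b\in L^{2/a}$. We take $K=L=R^t$.

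Let $v$ be either $u$ or $b$, and let $m\ge2$ satisfy $a(m-1)\le1$. H\"older's inequality with $v\in L^{2/a}$ and $\nabla v\in L^{2/(1+a)}$ yields
\[
\int_{B_{4R}}|v|^{m-2}|\nabla v|+R^{-1}|v|^{m-1}\,dx\le CR^{1-a(m-1)}.
\]
Hence, by \eqref{layer2},
\begin{equation}\label{thin}
\int_\Sigma|u|^m+|b|^m\,dx\le CKR^{1-a(m-1)}.
\end{equation}
Since $0.43<t<0.44$, both $m=1/t$ and $m=2/t$ are admissible.

Let $\varepsilon_R=\|w\|_{L^s(\Sigma)}+\|h\|_{L^s(\Sigma)}$, which tends to zero. The exponent conjugate to $s$ is $1/t$. So H\"older's inequality and \eqref{thin} give
\begin{align*}
I_1+I_2&\le C\varepsilon_RK^{-1}\big(KR^{1-a(\frac2t-1)}\big)^t
=C\varepsilon_RR^{\,t^2-a(2-t)},\\
I_3&\le C\varepsilon_RKR^{-1}\big(KR^{1-a(\frac1t-1)}\big)^t
=C\varepsilon_RR^{\,t^2+2t-1-a(1-t)}.
\end{align*}
Substituting $a=1-2t$, we see that both final exponents equal $-t^2+5t-2=0$. Therefore $I_1+I_2+I_3\to0$, and Lemma \ref{key} completes the proof of Theorem \ref{thm2}. \qed

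\begin{thebibliography}{99}

\bibitem{Amick}
C.~J. Amick, \emph{On Leray's problem of steady Navier--Stokes flow past a body in the plane}, Acta Math. 161 (1988), 71--130.

\bibitem{BFZ}
M. Bildhauer, M. Fuchs and G. Zhang, \emph{Liouville-type theorems for steady flows of degenerate power law fluids in the plane}, J. Math. Fluid Mech. 15 (2013), 583--616.

\bibitem{DHS}
N. De Nitti, F. Hounkpe and S. Schulz, \emph{On Liouville-type theorems for the 2D stationary MHD equations}, Nonlinearity 35 (2022), 870--888; arXiv:2103.00551.

\bibitem{Galdi}
G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GW}
D. Gilbarg and H.~F. Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 381--404.

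\bibitem{Hedberg}
L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{KNSS}
G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. 203 (2009), 83--105.

\bibitem{KTW}
H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{A remark on Liouville-type theorems for the stationary Navier--Stokes equations in three space dimensions}, J. Funct. Anal. 272 (2017), 804--818.

\bibitem{MR}
Y. Meyer and T. Rivi\`ere, \emph{A partial regularity result for a class of stationary Yang--Mills fields in high dimension}, Rev. Mat. Iberoamericana 19 (2003), 195--219.

\bibitem{SZ}
Y. Sun and G. Zhang, \emph{A Liouville theorem for steady Navier--Stokes flows in the upper half-plane}, arXiv:2611.41359.

\bibitem{W}
W. Wang, \emph{Liouville-type theorems for the planer stationary MHD equations with growth at infinity}, arXiv:1903.05989.

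\bibitem{WW}
W. Wang and Y. Wang, \emph{Liouville-type theorems for the stationary MHD equations in 2D}, Nonlinearity 32 (2019), 4483--4505; arXiv:1808.06234.

\end{thebibliography}

\end{document}
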